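\documentstyle[aps,preprint]{revtex}
\begin{document}
\draft
\def\as{{\not\! a}}
\def\tr{{\rm tr}\,}
\def\Tr{{\rm Tr}\,}
\def\re{{\rm Re}\,}
\title{THE LOWEST ENERGY OF THE DIRAC SEA \\ IN ARBITRARY STATIC GAUGE FIELDS
IN THREE DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
I minimize the one-loop energy of Dirac fermions over all static Abelian and
non-Abelian gauge fields, taking space to be a two-sphere. For every mass and
radius, the energy of a field is at least that of the uniform monopole with
the same Grothendieck charges, and only that monopole attains the bound. For
any compact gauge group, it follows that in the infinite volume limit the
classical plus fermionic energy is minimized by a constant field along the
centre of the Lie algebra.
\end{abstract}
\vspace{1cm}
\narrowtext

Thirty years ago Cea compared the one-loop energy of a constant magnetic field
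with that of the perturbative vacuum in three dimensional gauge theories with
Dirac fermions~\cite{Cea96}. He found a magnetic condensate for $U(1)$ with a
Parity violating mass, and none for $SU(2)$. The comparison covered two gauge
groups and uniform trial fields only. Shortly before, Cangemi, D'Hoker and
Dunne had noticed that gradient terms can lower the fermionic energy. They
solved a family of strip-like profiles, in which the uniform limit wins, and
asked whether some other inhomogeneous field has lower energy at the same
flux~\cite{Cangemi95}.

Two general results bear on this question. The inequality of Brydges,
Fr\"ohlich and Seiler says that in flat space no field, Abelian or not, has
lower Parity even fermionic energy than the zero field~\cite{BFS79,Fry01}. It
does not compare different fields of the same nonzero flux. Berman proved that
on the sphere the uniform Abelian field maximizes the two dimensional massless
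determinant with zero modes removed~\cite{Berman09}. The energy of the sea,
however, involves the determinant at all masses. The same problem arises for
monopole operators at large number of flavors, whose dimensions are computed
as sea energies of uniform monopoles on the sphere~\cite{BKW02}. Dyer, Mezei
and Pufu studied these backgrounds to second order in the fluctuations and
found many locally stable non-Abelian monopoles in each topological
class~\cite{DMP13}. Rotational symmetry of the minimum is not automatic:
non-spherical saddles take over when a higher Landau level is partly
filled~\cite{Chester26}.

Here I solve the global problem for the sea, for every mass and gauge group.
Space is a round sphere, of unit radius until the infinite volume limit is
taken. Let $\nabla=d-iA$ be a smooth $U(N)$ connection with Hermitian field
strength $B$ and degree $d_A=\frac{1}{2\pi}\int\tr B$. The two dimensional
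Dirac operator and the blocks of its square are
\begin{equation}
\label{dirac}
{\cal D}=\left(\begin{array}{cc}0&D^*\\ D&0\end{array}\right),\quad
H_+=D^*D=\nabla^*\nabla+\frac12-B,\quad
H_-=DD^*=\nabla^*\nabla+\frac12+B ,
\end{equation}
and the index of $D$ is $d_A$. Put $K_A(t)=\frac12\Tr e^{-t{\cal D}^2}$. For
the uniform Abelian monopole $B=q$, with $2q$ an integer, this trace is
\begin{equation}
\label{Kq}
K_q(t)=|q|+2\sum_{l\ge1}(|q|+l)\,e^{-tl(l+2|q|)} .
\end{equation}
I use the standard short time expansion of heat kernels~\cite{BGV}. It gives
$K_A-NK_0=O(t)$, so for $M>0$ the effective action
\begin{equation}
\label{Gamma}
\Gamma(A)=\int_0^\infty\frac{dt}{t}\,e^{-M^2t}\,[K_A(t)-NK_0(t)]
\end{equation}
is finite. It is the renormalized value of $-\ln|\det({\cal D}+iM)|$.

As in Ref.~\cite{Cea96}, the energy of the sea is the sum of the negative
levels of ${\cal D}+m\sigma_3$, namely $-\frac12\sum|E|+\frac12\sum E$. Only
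zero modes contribute to the last sum. With the free energy subtracted,
\begin{equation}
\label{sea}
E_{\rm sea}=E(A)+\frac m2\,d_A,\qquad
E(A)=\int_0^\infty\frac{dt\,e^{-m^2t}}{2\sqrt\pi\,t^{3/2}}\,[K_A-NK_0]
=\int\frac{d\omega}{2\pi}\,\Gamma(A)\Big|_{M^2=m^2+\omega^2}.
\end{equation}
I write $\Gamma_q$ and $E_q$ for the values on the uniform Abelian monopole.

The operator $D$ defines a holomorphic bundle, which by Grothendieck's theorem
is a sum of line bundles of degrees $2q_1,\dots,2q_N$~\cite{Groth57}. I call
the half-integers $q_i$ the {\em charges} of $A$. They obey $2\sum q_i=d_A$,
and they can be read off from zero modes. If the uniform Abelian field $-j$ is
added to $B$, with $2j$ an integer, the kernel of $D$ has dimension
\begin{equation}
\label{nu}
\nu_j(A)=2\sum_i(q_i-j)_+ .
\end{equation}
The direct sum of uniform monopoles, $B={\rm diag}(q_1,\dots,q_N)$, is the
Goddard--Nuyts--Olive (GNO) monopole with these charges~\cite{GNO77}. The main
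result is the following.

{\em For every smooth $U(N)$ connection with charges $q_i$, every $M>0$ and
every real $m$,
\begin{equation}
\label{main}
\Gamma(A)\ge\sum_i\Gamma_{q_i},\qquad E(A)\ge\sum_iE_{q_i}.
\end{equation}
In either inequality, equality holds only if $A$ is gauge equivalent to the
GNO monopole. At fixed degree, the unique minimum is the GNO monopole whose
charges differ from one another by at most $\frac12$.}

This is the analogue, for the nonlocal fermionic action, of the Atiyah--Bott
lower bound on the Yang--Mills action~\cite{AB83}. By Eq.~(\ref{sea}) it is
enough to treat $\Gamma$. The proof rests on two pointwise bounds on Green
functions, which I establish first.

Let $G_\pm=(H_\pm+M^2)^{-1}$. Fix a point $x$ and a unit colour vector $\xi$
at $x$. Use polar coordinates $(\theta,\varphi)$ centred at $x$, and frames
that are parallel along the meridians. With $\ell=-\ln\theta$,
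\begin{equation}
\label{green}
2\pi\,G_\pm(\cdot,x)\,\xi=(\ell+c_\pm)\,\xi+O(\theta^{1/2}),
\end{equation}
where $c_\pm(x)$ are Hermitian matrices, and the remainder keeps its order
when $\theta\nabla$ is applied. Let $c_\pm^\xi=\langle\xi,c_\pm\xi\rangle$,
and let $c_0$ be the common value of $c_\pm$ for $A=0$. The local index
density is
\begin{equation}
\label{rho}
\rho(x)=M^2\int_0^\infty dt\,e^{-M^2t}\,
\big(e^{-tH_+}-e^{-tH_-}\big)(x,x)=\frac{M^2}{2\pi}\,(c_+-c_-).
\end{equation}
The two bounds, understood as inequalities between matrices, are these.

(I) {\em If $B\le b$ everywhere, with $b\ge\frac12$, then $2\pi\rho\le b$
everywhere. If $2\pi\langle\xi,\rho(x)\xi\rangle=b$ for one $x$ and $\xi$,
then $A$ has the uniform monopole of charge $b$ as a direct summand.}

(II) {\em For every $A$ one has $c_++c_-\ge2c_0$. If equality holds as
matrices at one point, then $B=0$ everywhere.}

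To prove them, map the sphere to a cylinder. Set
\begin{equation}
s=\ln\tan\frac\theta2,\quad\Omega=\sin\theta,\quad V=1-\cos\theta,\quad
\mu=M\Omega,\quad k=-i\partial_\varphi-A_\varphi .
\end{equation}
A dot denotes $\partial_s$. Then $\dot V=\Omega^2=V(2-V)$ and
$\dot\Omega=(1-V)\Omega$. In the chosen frames $A_s=0$ and
$\dot k=-\Omega^2B$, and
\[
D=\Omega^{-1}e^{i\varphi}(\partial_s-k-V/2),\qquad
D^*=-\Omega^{-1}e^{-i\varphi}(\partial_s+k-V/2).
\]
In what follows, scalar products and norms include the average over $\varphi$.
The quadratic forms of $(H_\pm+M^2)/2\pi$, restricted to $s>s_0$, are
\begin{equation}
\label{forms}
Q_\pm(f)=\int_{s_0}^\infty ds\;{\cal L}_\pm(f),\qquad
{\cal L}_\pm(f)=\|(\partial_s\mp k-V/2)f\|^2+\mu^2\|f\|^2 .
\end{equation}
From now on $f=2\pi G_+(\cdot,x)\xi$ and $g=2\pi G_-(\cdot,x)\xi$. Integration
by parts and Eq.~(\ref{green}) give, as $s_0\to-\infty$,
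\begin{equation}
\label{Qf}
Q_+(f)=\ell+c_+^\xi+o(1),\qquad Q_-(g)=\ell+c_-^\xi+o(1),
\end{equation}
with $\ell$ evaluated at $s_0$. Let $g'$ be a trial function that is bounded
as $s\to+\infty$ and equals $\ell\xi+\eta+o(1)$ as $s\to-\infty$, with $\eta$
a constant vector. In $Q_-(g'-g)\ge0$ the cross term is again a boundary term
at $s_0$. There is none at $+\infty$, since $(\partial_s+k-V/2)g=O(\Omega)$.
Therefore
\begin{equation}
\label{trial}
Q_-(g')\ge\ell+2\re\langle\xi,\eta\rangle-c_-^\xi+o(1).
\end{equation}

The trial functions will be built from $f$ and from radial functions of the
uniform field $b$. For any real $b\ge0$, let $(w,y)$ be the solution of
\begin{equation}
\label{model1}
\dot w=(b+{\textstyle\frac12})Vw-y,\qquad
\dot y=-(b+{\textstyle\frac12})Vy-\mu^2w
\end{equation}
that decays as $s\to+\infty$, where $y\propto e^{-(2b+1)s}$ and
$w/y\to1/(4b+2)$. Both functions stay positive when the system is integrated
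backwards, because its off-diagonal coefficients are negative. Since $V$ and
$\mu^2$ are $O(e^{2s})$ as $s\to-\infty$, I can normalize so that $y\to1$.
Then $w=\ell+{\rm const}+o(1)$. Define
\begin{equation}
\label{udef}
u=w+\frac{2bV}{\mu^2}\,y=w+\frac{2b\,y}{M^2(2-V)} .
\end{equation}
Direct substitution gives
\begin{equation}
\label{model2}
\dot u=-(b-{\textstyle\frac12})Vu-y,\qquad
\dot y=(b-{\textstyle\frac12})Vy-\mu^2u ,
\end{equation}
and $u-w\to b/M^2$ as $s\to-\infty$. Put $\kappa=k+bV$, so that
$\dot\kappa=(b-B)\Omega^2$. Equations (\ref{model1}) and (\ref{model2}) imply
$\partial_s(uy)=-y^2-\mu^2u^2$ and $\partial_s(wy)=-y^2-\mu^2w^2$. Expanding
the squares, one then finds for any $F$
\begin{eqnarray}
{\cal L}_+(uF)&=&u^2\|\dot F-\kappa F\|^2+2uy\langle F,\kappa F\rangle
-\partial_s\big(uy\|F\|^2\big),\label{Lp}\\
{\cal L}_-(wF)&=&w^2\|\dot F+\kappa F\|^2-2wy\langle F,\kappa F\rangle
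-\partial_s\big(wy\|F\|^2\big).\label{Lm}
\end{eqnarray}

Consider (I). The terms linear in $\kappa$ have no definite sign. I trade them
for the magnetic field by means of
\[
2\,\partial_s\langle F,\kappa F\rangle=\|\dot F+\kappa F\|^2
-\|\dot F-\kappa F\|^2+2\langle F,\dot\kappa F\rangle .
\]
A related integration by parts underlies the sharp magnetic heat kernel bounds
of Loss and Thaller~\cite{LT97}. With $I(s)=\int_s^\infty y(u+w)\,ds'$, the
result is the identity
\begin{eqnarray}
\label{key}
{\cal L}_+(uF)-{\cal L}_-(wF)&=&(u^2-I)\,\|\dot F-\kappa F\|^2
+(I-w^2)\,\|\dot F+\kappa F\|^2\nonumber\\
&&+\,2I\Omega^2\langle F,(b-B)F\rangle-\dot J,
\end{eqnarray}
where $J=(u-w)y\|F\|^2+2I\langle F,\kappa F\rangle$. For $b\ge\frac12$,
\begin{eqnarray*}
\partial_s(u^2-I)&=&-(2b-1)Vu^2-y(u-w)<0,\\
\partial_s(I-w^2)&=&-(2b+1)Vw^2-y(u-w)<0 .
\end{eqnarray*}
Since $I$ and $w$ vanish at $+\infty$, it follows that $w^2<I<u^2$. Thus the
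first three terms on the right of Eq.~(\ref{key}) are nonnegative. Call their
integral over the whole cylinder ${\cal R}$.

Now choose $F=f/u$. As $s\to+\infty$, both $f$ and $\kappa f$ are bounded,
while $y/u$, $w/u$ and $I/u^2$ are $O(e^{-2s})$. Hence $J\to0$. As
$s\to-\infty$, one has $F\to\xi$, $\kappa F=O(\theta^{1/2})$ and
$I=O(\ell^2)$. Hence $J\to b/M^2$, and
\[
Q_+(f)-Q_-(wF)\to b/M^2+{\cal R}.
\]
The function $g'=wF=(w/u)f$ is admissible in Eq.~(\ref{trial}), with
$\eta=(c_+-b/M^2)\xi$. By Eqs.~(\ref{Qf}) and (\ref{trial}), the left side
above is at most $c_-^\xi-c_+^\xi+2b/M^2+o(1)$. So ${\cal R}$ is finite and
\begin{equation}
2\pi\langle\xi,\rho(x)\xi\rangle\le b-M^2{\cal R}.
\end{equation}
If ${\cal R}=0$, then $\dot F=\kappa F=0$. Thus $F=\xi$ and
$A_\varphi\xi=bV\xi$ throughout the cylinder. The line spanned by $\xi$ is
then preserved by parallel transport and has curvature $b$. It extends across
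the antipode by parallel transport. This proves (I). Complex conjugation of
$A$ exchanges the chiralities, so there is a mirror statement with $B\ge-b$
and $2\pi\rho\ge-b$.

For (II) take $b=0$. Then $\kappa=k$, and $u=w=\ell+c_0+o(1)$ is $2\pi$ times
the free Green function. The ratio $r=y/(\mu u)$ obeys
\[
\dot r/r=-1+\mu\,(r-1/r),
\]
and it tends to infinity as $s\to+\infty$. If it were at most $1$ somewhere,
it would decrease from there on. Hence $y>\mu u$.

Define $Y$ by $(\partial_s-k-V/2)f=-yY$. The equation satisfied by $f$ is
$(\partial_s+k+V/2)(yY)=-\mu^2f$, that is,
$f=uY-(y/\mu^2)(\dot Y+kY)$. Insert this in
${\cal L}_+(f)=y^2\|Y\|^2+\mu^2\|f\|^2$ and compare with Eq.~(\ref{Lm}):
\begin{equation}
{\cal L}_+(f)-{\cal L}_-(uY)=(y^2/\mu^2-u^2)\,\|\dot Y+kY\|^2\ge0 .
\end{equation}
The function $g'=uY$ is admissible, with $\eta=c_0\xi$. Equations (\ref{Qf})
and (\ref{trial}) now give $c_+^\xi+c_-^\xi\ge2c_0$.

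Equality forces $\dot Y+kY=0$ and $f=uY$. The definition of $Y$ then gives
$\dot Y=kY$ as well. So $Y=\xi$ and $A_\varphi\xi=0$, whence $B\xi=0$
everywhere. This proves (II). Writing
$e^{-M^2t}/t=\int_{M^2}^\infty dz\,e^{-zt}$ in Eq.~(\ref{Gamma}), I obtain
\begin{equation}
\label{pos}
\Gamma(A)=\frac1{4\pi}\int_{M^2}^\infty dz\int_{S^2}
\tr(c_++c_--2c_0)\Big|_{M^2=z}\ \ge0 ,
\end{equation}
with equality only for $B=0$. This is the counterpart on the sphere of the
inequality of Ref.~\cite{BFS79}.

Next I show that {\em $\Gamma_q$ is strictly convex on the half-integers}. Use
Eq.~(\ref{Kq}) to define it for all real $q\ge0$. With
$h_n(x)=x^ne^{-tx(x+2q)}$,
\[
\partial_qK_q=1+2\sum_{l\ge1}h_1'(l),\qquad
\partial_q^2K_q=-4t\sum_{l\ge1}h_2'(l).
\]
The integrals of $h_1'$ and $h_2'$ over $x>0$ vanish, and those of $|h_1''|$
and $|h_2'''|$ are bounded uniformly in $t$ and $q$. The Euler--Maclaurin
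formula therefore gives $|\partial_qK_q|\le C$ and $|\partial_q^2K_q|\le Ct$.
At $q=0$, Poisson summation gives $\partial_qK_q=O(t)$. Thus
\begin{equation}
\label{dom}
|K_q-K_0|\le C\min\big((q^2+|q|)\,t,\ |q|\big).
\end{equation}
Subtract $\int_{l-1}^lh_2'$ from each $h_2'(l)$. The sum over $l$ and the
integral over $t$ can then be interchanged. Since
$\int dt\,e^{-M^2t}h_2=x^2/(x^2+2qx+M^2)$ rises from $0$ to $1$,
\begin{equation}
\partial_q^2\Gamma_q=4\left[1-\sum_{l\ge1}
\frac{2l(ql+M^2)}{\lambda_l^2}\right],\qquad\lambda_l=l^2+2ql+M^2 .
\end{equation}
For $q=0$ the positivity of the bracket is Mathieu's inequality, and Makai's
telescoping proof~\cite{Makai57} can be adapted. The sequence
$T_l=l(l+1)/(\lambda_l+l+q)$ runs from $T_0=0$ to $T_\infty=1$, and
\[
T_l-T_{l-1}=\frac{2l(ql+M^2)}{\lambda_l^2-(l+q)^2}
>\frac{2l(ql+M^2)}{\lambda_l^2}.
\]
Hence $\partial_q^2\Gamma_q>0$. Strict convexity at $q=0$ follows from
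$\Gamma_{\pm1/2}>0=\Gamma_0$, which is contained in Eq.~(\ref{pos}).

The link between $\rho$ and $\Gamma$ is provided by the complex gauge
transformations $D\to e^{-\tau\chi}De^{\tau\chi}$, with $\chi$ Hermitian. They
preserve all the $\nu_j$. To first order in $\tau$ they give
$\delta B=-\nabla^*\nabla\chi$. By cyclicity of the trace and constancy of the
index, they also give
\[
\delta K_A=2t\,\partial_t\Tr\chi\,(e^{-tH_+}-e^{-tH_-}).
\]
The trace tends to $\frac1{2\pi}\int\tr\chi B$ as $t\to0$. An integration by
parts in Eq.~(\ref{Gamma}) therefore yields
\begin{equation}
\label{var}
\delta\Gamma=\frac1\pi\int\tr\chi\,(2\pi\rho-B).
\end{equation}

To use this formula I need a minimizer, and so I must admit connections that
are not smooth. Write $A=A_0+a$, with $A_0$ a GNO monopole of the same degree.
I claim that {\em $\Gamma$ extends to a smooth function of $a$ in the Sobolev
space $H^{1/2}$, and $\rho$ to a continuous map from $H^{1/2}$ to $L^{3/2}$}.

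Let $S_\tau=({\cal D}_0+\tau\as+iM)^{-1}$. The Kato--Seiler--Simon
inequality~\cite{Simon} bounds the Schatten norm,
$\|\as S_0\|_3\le C\|a\|_{L^3}$. On the sphere it follows by interpolation
between the Hilbert--Schmidt and the operator norm. For $a\in L^3$ the
operator ${\cal D}_0+\tau\as$ is self-adjoint, so
$S_\tau=S_0(1+\tau\as S_0)^{-1}$. Consequently $\as S_\tau$ depends smoothly
on $a\in L^3\supset H^{1/2}$ in this Schatten norm.

For smooth $a$ one has
$\partial_\tau^3\Gamma(A_0+\tau a)=-2\re\Tr(\as S_\tau)^3$. Indeed, both sides
vanish as $M\to\infty$, and their third $M$ derivatives agree, because
$\partial_M^3\Gamma$ equals $2\re(i\Tr S_\tau^3)$ up to a term independent of
$A$. The first $\tau$ derivative vanishes at $\tau=0$, by the invariance of
$A_0$ under rotations and constant diagonal gauge transformations. Taylor's
formula gives
\begin{equation}
\label{taylor}
\Gamma(A)=\Gamma(A_0)+{\textstyle\frac12}\Gamma''(a,a)
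-\int_0^1d\tau\,(1-\tau)^2\,\re\Tr(\as S_\tau)^3 .
\end{equation}
It remains to bound the quadratic form $\Gamma''$. Second order perturbation
theory gives
\[
|\partial_\tau^2K|_{\tau=0}\le Ct\,\Tr\as^2e^{-t{\cal D}_0^2/2}
\le C(1+t)\|a\|^2_{L^2}.
\]
For $t\le1$ the heat expansion bounds the same quantity by
$Ct\|a\|_{H^p}^2$ for some $p\ge1$. Interpolation gives the bound
$Ct^{1/(2p)}\|a\|^2_{H^{1/2}}$, which is integrable against $dt/t$. So
Eq.~(\ref{taylor}) defines the extension of $\Gamma$.

As for $\rho$, put $G_\tau=S_\tau S_\tau^*$. Then
\[
\int\tr\chi\,(\rho_A-\rho_{A_0})=-M^2\,\Tr\chi\sigma_3\,
G_1({\cal D}_A\as+\as{\cal D}_0)\,G_0 .
\]
Since ${\cal D}G=(S+S^*)/2$, each term is a product of three operators of
Schatten class $3$. The right side is therefore bounded by $C\|\chi\|_{L^3}$
and is continuous in $a$. This proves the claim. By density, gauge invariance,
additivity over direct sums, $\Gamma\ge0$ and Eq.~(\ref{var}) hold for all
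connections of class $H^1$.

I can now prove Eq.~(\ref{main}). Fix a smooth $A$ and $\epsilon>0$. Consider
\begin{equation}
\label{pen}
\Gamma(A')+\frac\epsilon{2\pi}\int\tr B'^2
\end{equation}
on the set of $H^1$ connections with $\nu_j(A')\ge\nu_j(A)$ for all $j$. This
set is closed in $H^{1/2}$, since the dimension of the kernel of a Fredholm
operator is upper semicontinuous. As $\Gamma\ge0$, a minimizing sequence has
curvature bounded in $L^2$. By Uhlenbeck's theorem~\cite{Uhl82}, after gauge
transformations a subsequence converges weakly in $H^1$, hence strongly in
$H^{1/2}$. The second term of Eq.~(\ref{pen}) is weakly lower semicontinuous,
so a minimizer $A_\epsilon$ exists. Complex gauge transformations preserve the
set. By Eq.~(\ref{var}), the field of $A_\epsilon$ therefore satisfies, in the
weak sense,
\begin{equation}
\label{EL}
\epsilon\,\nabla^*\nabla B+B=2\pi\rho .
\end{equation}

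Put $A_\epsilon$ in Coulomb gauge relative to a nearby smooth
connection~\cite{Uhl82}. The difference $a$ of the two lies in every $L^p$
with $p<\infty$, and the terms of Eq.~(\ref{EL}) that contain it have the form
$\partial(aB)$ and $a^2B$. Since $B\in L^2$ and $\rho\in L^{3/2}$, elliptic
regularity gives first $B\in W^{1,p}$ for all $p<2$, and then
$B\in W^{2,3/2}$. Thus $B$ is H\"older continuous, and the Coulomb condition
gives $a\in C^{1,\alpha}$.

Let $b$ be the maximum over the sphere of the largest eigenvalue of $B$, and
suppose $b\ge\frac12$. Approximating $a$ in $C^1$ by smooth fields, I obtain
$2\pi\rho\le b$ from (I). So $X=b-B$ satisfies
\begin{equation}
\label{X}
X\ge0,\qquad Z\equiv\epsilon\,\nabla^*\nabla X+X\ge0 .
\end{equation}
The following version of Hamilton's strong maximum principle~\cite{Ham86}
shows that the kernel of $X$ is parallel.

Let $\Lambda_n$ be the sum of the $n$ lowest eigenvalues of a Hermitian
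matrix. It is concave, increasing and unitarily invariant, and so are its
smooth invariant mollifications $\tilde\Lambda$. The chain rule and concavity
give
\[
(1-\epsilon\Delta)\tilde\Lambda(X)\ge\tilde\Lambda'(X)\cdot Z
+\tilde\Lambda(X)-\tilde\Lambda'(X)\cdot X\ge\tilde\Lambda(0).
\]
In the limit, $(1-\epsilon\Delta)\Lambda_n(X)\ge0$. The Green function of
$1-\epsilon\Delta$ is strictly positive, so $\Lambda_n(X)$ is either
identically zero or nowhere zero. The kernel of $X$ thus has constant
dimension, which is positive by the choice of $b$.

Let $P$ be the projector on this kernel. Differentiating $XP=0$ twice and
using Eq.~(\ref{X}), one finds
\[
0\le\tr PZ=-2\epsilon\sum_i\tr(\nabla_iP\,X\,\nabla_iP)\le0 .
\]
Hence $X\nabla P=0$, that is, $(1-P)\nabla P=0$. Taking the adjoint and using
$P(\nabla P)P=0$ gives $\nabla P=0$.

On the range of $P$ the curvature is the constant $b$. The sphere is simply
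connected, so this block is a sum of uniform monopoles of charge $b$. A gauge
transformation of class $C^{2,\alpha}$ makes the splitting smooth, and
Eq.~(\ref{EL}) holds on the complementary block. I repeat the argument on that
block, using the mirror form of (I) for eigenvalues $\le-\frac12$. After
finitely many steps $A_\epsilon$ is a sum of uniform monopoles and of a
remainder $A''$, possibly of rank zero, with $-\frac12<B''<\frac12$.

When the field $-j$ is added to this remainder, Eq.~(\ref{dirac}) shows that
$H_+>0$ for $j\ge0$ and $H_->0$ for $j\le0$. By the index theorem, $A''$ has
degree zero and its $\nu_j$ are those of a connection whose charges all
vanish. Moreover $\Gamma(A'')\ge0$. So there are half-integers $q_i'$ such that
\[
\Gamma(A_\epsilon)\ge\sum_i\Gamma_{q_i'},\qquad\sum_iq_i'=\sum_iq_i,\qquad
\sum_i(q_i'-j)_+\ge\sum_i(q_i-j)_+\quad\mbox{for all }j .
\]
On any bounded set of half-integers, the convex function $\Gamma_q$ is an
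affine function plus a positive combination of the functions $(q-j)_+$.
Therefore $\sum\Gamma_{q_i'}\ge\sum\Gamma_{q_i}$. Since $A$ itself competes in
the minimization,
\[
\Gamma(A)+\frac\epsilon{2\pi}\int\tr B^2\ge\Gamma(A_\epsilon)
\ge\sum_i\Gamma_{q_i}.
\]
Letting $\epsilon\to0$ proves Eq.~(\ref{main}).

Suppose that a smooth $A$ gives equality. It then minimizes $\Gamma$ along
complex gauge transformations, so $2\pi\rho=B$ by Eq.~(\ref{var}). If an
eigenvalue of $B$ reaches a maximum $b\ge\frac12$ or a minimum
$-b\le-\frac12$, the equality case of (I) or of its mirror splits off a
uniform monopole. Repeating this leaves a remainder with vanishing charges. It
must have $\Gamma=0$, so it is flat by Eq.~(\ref{pos}), and $A$ is the GNO
monopole. Finally, strict convexity shows that $\sum\Gamma_{q_i}$ decreases
when two charges that differ by more than $\frac12$ are moved towards each
other. This completes the proof.

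For $N=1$ and $M\to0$, Eq.~(\ref{main}) reduces to Berman's
inequality~\cite{Berman09}. For $m=0$, it shows that the Abelian saddle of
Ref.~\cite{BKW02} is the absolute minimum among static fields of its flux. It
also selects the absolute minimum among static fields in each topological
class of the $U(N)$ theories of Ref.~\cite{DMP13}. The free energy at finite
temperature and zero chemical potential obeys the same bound, since it is
obtained by replacing the integral over $\omega$ in Eq.~(\ref{sea}) with a
Matsubara sum.

I now return to the stability of the vacuum. Restore the radius $R$ and let
$R\to\infty$ with $q/R^2\to{\cal B}$. Then $R^{-2}K_q(t/R^2)$ tends to
${\cal B}\coth{\cal B}t$. By Eq.~(\ref{dom}) and dominated convergence, $E_q$
per unit area tends to
\begin{equation}
\label{eps}
\varepsilon({\cal B},m)=\frac1{8\pi^{3/2}}\int_0^\infty\frac{dt}{t^{5/2}}\,
e^{-m^2t}\,({\cal B}t\coth{\cal B}t-1).
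\end{equation}
This function is convex, nonnegative and $o(|{\cal B}|)$ at the origin.

For an $SU(2)$ doublet the charges are $(q,-q)$, and there are $2q$ zero modes
of each chirality. Equation (\ref{main}) then says that {\em the uniform
Abelian chromomagnetic field of Ref.~\cite{Cea96} has the lowest sea energy
among all $SU(2)$ fields with the same number of zero modes}. If $n_0$ is
their density for one chirality, the sharp lower bound on the energy density
at infinite volume is $2\varepsilon(2\pi n_0,m)$. For $m=0$ it equals
$\zeta(3/2)(4\pi n_0)^{3/2}/8\pi^2$, which is Eq.~(35) of that paper with
$gB=4\pi n_0$.

Now let the gauge group be any compact connected group. Let the two-component
fermions belong to irreducible representations of dimensions $N_f$, with
masses $m_f$. The centre of the Lie algebra acts on them through charge
vectors $e_f$. Absorb the couplings in the invariant norm $|\cdot|$, and define
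\begin{equation}
\label{total}
{\cal E}(A)=\frac1{4\pi R^2}\left[\frac12\int|B|^2
+\sum_fE_{{\rm sea},f}(A)\right].
\end{equation}
For $\bar B$ in the centre, put
\begin{equation}
U(\bar B)=\frac12|\bar B|^2+\sum_fN_f\left[\varepsilon(e_f\cdot\bar B,m_f)
+\frac{m_f\,e_f\cdot\bar B}{4\pi}\right].
\end{equation}
This function is strictly convex and has a unique minimum point $B_*$.

{\em As $R\to\infty$, the infimum of ${\cal E}$ over all smooth static fields,
in all topological classes, tends to $U(B_*)$. Along any sequence of fields
whose energy density tends to this value, the mean of $|B-B_*|^2$ tends to
zero. The condensate $B_*$ is nonzero if and only if}
\begin{equation}
\label{crit}
\sum_fN_f\,m_f\,e_f\ne0 .
\end{equation}

To see this, let $\bar B$ be the mean of the central part of $B$. In the
representation $f$, the charges of $A$ have average $R^2e_f\cdot\bar B$. Apply
Eq.~(\ref{main}) and the convexity of $E_q$ to each representation:
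\[
{\cal E}(A)\ge U_R(\bar B)+\frac1{8\pi R^2}\int|B-\bar B|^2 .
\]
Here $U_R$ is obtained from $U$ by replacing $\varepsilon$ with $E_q$ per unit
area, interpolated linearly between half-integers. The convex functions $U_R$
converge to $U$, hence locally uniformly. They are also bounded below by
$\frac12|\bar B|^2-C|\bar B|$, with $C$ independent of $R$. This gives the
lower bound and the convergence to $B_*$. The bound is reached in the limit by
constant central fields, whose allowed values form a lattice with spacing of
order $R^{-2}$. Finally, the gradient of $U$ at the origin is
$\sum_fN_fm_fe_f/4\pi$, which gives Eq.~(\ref{crit}).

In summary, for the classical plus fermionic energy, the dichotomy found in
Ref.~\cite{Cea96} survives the passage from uniform trial fields to all static
fields, and from two gauge groups to all compact ones. A condensate needs both
a $U(1)$ factor and a Parity violating mass. When it forms, no inhomogeneous
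or non-Abelian field lies below it. At fixed flux on the sphere, the question
of Ref.~\cite{Cangemi95} has a negative answer at every radius.

These statements concern static backgrounds and the fermion loop, which is the
leading quantum correction at large number of flavors. I have not treated the
gauge boson loop, which Ref.~\cite{Cea96} evaluates variationally for the
uniform $SU(2)$ field. Also, the term $md_A/2$ behind Eq.~(\ref{crit}) comes
from defining the sea energy as the sum of the negative levels, and there is a
general argument against a spontaneous magnetic field in the full relativistic
theory~\cite{DM26}. The bound (\ref{main}) is independent of that definition,
since the term is constant in each topological class.

\end{document}
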